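\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[margin=1.02in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dif}{\,\mathrm{d}}

\title{A Short Proof of Infinite Collisions\\ in Dynamic Random Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Halberstam and Hutchcroft on infinite
collisions of two random walks among stationary dynamic random conductances on $\Z^2$. Their
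analysis of the displacement of the walk is replaced by a one-line energy computation in a finite
box. Where their theorem asks for a strongly reversible Markovian environment with a second moment,
the proof needs only a first moment.
\end{abstract}

\section{Introduction}

Two random walks \textbf{collide} at time $t$ if they are then at the same vertex. On $\Z^2$, two
independent simple random walks with a common starting point collide infinitely often because their
difference is recurrent. Without translation invariance this reasoning is unavailable, and
Krishnapur and Peres \cite{KP} found recurrent graphs of bounded degree on which the conclusion is
false. Positive results for particular random graphs were obtained in \cite{CC,BPS}, and Hutchcroft
and Peres \cite{HP} then treated all recurrent reversible random rooted graphs at once, by applying
the mass-transport principle to the last collision.

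Halberstam and Hutchcroft \cite{HH} carried this method over to \emph{dynamic} random conductance
models, in which the walk crosses an edge $e$ at time $t$ at a random rate $\eta_t(e)\geq 0$.
Dynamical percolation is the basic example. The purpose of this note is to give a simpler proof of
their main theorem, in the stronger form below. We call $\eta$ \textbf{stationary} if its law is
preserved by translations of space and time, and put
\[
\|\eta\|_1=\E\int_0^1\sum_{x\sim 0}\eta_s(\{0,x\})\dif s .
\]
The model is defined precisely in Section~\ref{sec:env}.

\begin{theorem}\label{thm:main}
Consider a stationary random environment $\eta$ on $\Z^2$. Given $\eta$, let $X$ and $Y$ be
independent random walks in $\eta$, indexed by $\R$, with $X_0=Y_0=0$. Assume one of the following:
\begin{enumerate}[leftmargin=1.4cm]
\item[\emph{(A1$'$):}] $\|\eta\|_1<\infty$.
\item[\emph{(A2):}] Under diffusive scaling, $(X_{-t})_{t\geq0}$ converges in distribution to a
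Brownian motion on $\R^2$, in either the quenched or the annealed sense.
\end{enumerate}
Then, almost surely, $\{n\in\N:X_n=Y_n\}$ is infinite and $\{t\geq 0:X_t=Y_t\}$ has infinite
Lebesgue measure.
\end{theorem}

In \cite[Theorem 1.1]{HH} the place of (A1$'$) is taken by a condition (A1), which requires $\eta$ to
be Markovian and strongly reversible and to satisfy
\[
\sup_{a<b}\frac1{(b-a)^2}\,\E\biggl[\Bigl(\int_a^b\sum_{x\sim0}\eta_s(\{0,x\})\dif s\Bigr)^2\biggr]<\infty .
\]
Taking $a=0$ and $b=1$ shows that (A1) implies (A1$'$), so Theorem~\ref{thm:main} contains their
theorem. No moment of order less than one would suffice; see Remark~\ref{rem:sharp}.

The two hypotheses enter only through the following criterion, a variant of
\cite[Theorem 1.2]{HH}. Here $B_r=[-r,r]^2\cap\Z^2$, and $\pr$ is the joint law of the environment
and the walks.

\begin{theorem}[Tightness suffices]\label{thm:tight}
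The conclusion of Theorem~\ref{thm:main} holds for every stationary random environment on $\Z^2$
such that
\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\limsup_{n\to\infty}\,\pr\bigl(X_{-n}\notin B_{K\sqrt n}\bigr)=0 .
\end{equation}
\end{theorem}

\noindent\textbf{Earlier diffusive bounds.}
Most of the work in \cite{HH} goes into showing that the walk is at most diffusive under (A1).
Extending an argument of Peres, Stauffer and Steif \cite{PSS} for dynamical percolation, the authors
construct stationary finite-volume walks, bound the moments of their numbers of jumps, prove a
maximal version of Ball's Markov-type inequality \cite{Ball} using forward and backward martingales,
and pass to the infinite-volume limit. Later, Deuschel, Kumagai and Slowik
\cite[Proposition 1.4]{DKS} proved that $\E\sup_{0\leq s\leq t}|X_s|\leq C\sqrt t$ for strictly
positive, stationary ergodic conductances with a first moment. For such conductances the case
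(A1$'$) can therefore also be obtained by combining their result with \cite[Theorem 1.2]{HH}. Our
main contribution is thus the proof, which relies on none of these results.

\medskip

\noindent\textbf{About the proof and organisation.}
Section~\ref{sec:env} sets up the model and proves the diffusive bound. We run the heat equation in
a box of radius $r$, with killing outside, starting from a tent function. Differentiating one
quadratic expression shows that the solution has hardly changed by times much smaller than $r^2$,
which would be impossible if the walk typically travelled much further than $r$. The argument uses no
martingales, no jump counts, no process seen from the particle and no infinite-volume limit. Nor
does explosion have to be excluded beforehand. The computation is an instance of the classical
energy method for parabolic equations. The inequality it yields may be viewed as a Markov-type
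inequality for time-dependent rates, and it is analogous to the non-commutative union bounds of Sen
\cite{Sen} and Gao \cite{Gao} for products of projections.

Section~\ref{sec:proof} proves the two theorems. Its ingredients are the last-collision
decomposition of \cite{HP}, in the space-time form found in \cite{HH}, and applications of
Cauchy--Schwarz and Fubini that also come from \cite{HH}. We shorten that argument by applying
Cauchy--Schwarz jointly in the vertex and the environment. This shows directly that if a last
collision were possible, it would occur at time $n$ with probability at least $c/n$, so that no
quenched estimate or choice of scales is needed.

\section{Random Walks in Stationary Environments}\label{sec:env}

We use the model of \cite{HH}. Let $E$ be the set of nearest-neighbour edges of $\Z^2$. An
\textbf{environment} assigns to each $e\in E$ a locally integrable function
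$t\mapsto\eta_t(e)\in[0,\infty)$ on $\R$. A random environment is stationary if
$(\eta_{s+t}(e+x))_{s\in\R,\,e\in E}$ has the same law as $\eta$ for all $x\in\Z^2$ and $t\in\R$. We
abbreviate $\eta_t(x)=\sum_{y\sim x}\eta_t(\{x,y\})$, so that in the stationary case
$\E\int_0^t\eta_s(x)\dif s=t\|\eta\|_1$ for all $x$ and all $t>0$.

Given $\eta$, equip the edges with independent Poisson clocks, the clock of $e$ having intensity
$\eta_t(e)\dif t$. The \textbf{random walk} started at $(x,s)$ is at $x$ at time $s$ and, as time runs
forwards or backwards from $s$, crosses an incident edge whenever the clock of that edge rings. If its
jumps accumulate, it is sent to a cemetery state $\infty\notin\Z^2$ and stays there. \emph{Meetings
at the cemetery are not counted as collisions.} Conditionally independent walks use independent
families of clocks. We write $\pr^\eta$ for probabilities conditional on $\eta$, and
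$P^\eta_{s,t}(x,y)$ for the conditional probability that the walk started at $(x,s)$ is at
$y\in\Z^2$ at time $t$.

The clocks lead from $(x,s)$ to $(y,t)$ in finitely many jumps exactly when they lead back from
$(y,t)$ to $(x,s)$ in finitely many jumps. Hence, whether or not explosion is possible,
\begin{equation}\label{eq:sym}
P^\eta_{s,t}(x,y)=P^\eta_{t,s}(y,x).
\end{equation}
If $\eta$ is stationary and $X$ is started at $(0,0)$, it follows that
\begin{equation}\label{eq:back}
\pr(X_{-t}=x)=\E P^\eta_{-t,0}(x,0)=\E P^\eta_{0,t}(0,-x)=\pr(X_t=-x)\qquad(x\in\Z^2).
\end{equation}

The generator of the walk is $\cL_tg(x)=\sum_{y\sim x}\eta_t(\{x,y\})(g(y)-g(x))$. Write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(\Z^2)$. For
finitely supported $g$ and $h$, summation by parts gives
\[
-\langle g,\cL_th\rangle=\cE_t(g,h):=\sum_{\{x,y\}\in E}\eta_t(\{x,y\})\bigl(g(x)-g(y)\bigr)\bigl(h(x)-h(y)\bigr),
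\]
and the bilinear form $\cE_t$ is symmetric and non-negative definite.

\subsection{A diffusive upper bound via an energy estimate}

In the next proposition, the event $\{X_t\notin B_{2r}\}$ includes explosion by time $t$.

\begin{proposition}\label{prop:diff}
Let $X$ be the random walk started at $(0,0)$ in a stationary random environment on $\Z^2$ with
$\|\eta\|_1<\infty$. For every $t>0$ and every integer $r\geq1$,
\[
\pr(X_t\notin B_{2r})\leq\frac{16\,t\,\|\eta\|_1}{r^2}.
\]
\end{proposition}

\begin{proof}
Let $f(x)=\max\{r-\|x\|_\infty,0\}$, whose support is $\Lambda=B_{r-1}$. Fix $\eta$. For $s\geq0$,
let $p_s(x,y)\leq P^\eta_{0,s}(x,y)$ be the probability that the walk started at $(x,0)$ stays in
$\Lambda$ during $[0,s]$ and is at $y$ at time $s$, and set
\[
u_s(y)=\sum_{x\in\Lambda}f(x)\,p_s(x,y).
\]
Then $u_0=f$, and $u_s$ vanishes outside $\Lambda$. The walk killed on leaving $\Lambda$ is a
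finite-state Markov chain with locally integrable rates. By its forward equation, $s\mapsto u_s$ is
absolutely continuous on $[0,t]$, with $\partial_su_s=\cL_su_s$ on $\Lambda$ for almost every $s$.
Since $2f-u_s$ vanishes outside $\Lambda$, the function
\[
\Phi(s)=\langle f,f-u_s\rangle+\tfrac12\|f-u_s\|^2
\]
satisfies, for almost every $s$,
\[
\Phi'(s)=-\langle 2f-u_s,\cL_su_s\rangle=\cE_s(2f-u_s,u_s)=\cE_s(f,f)-\cE_s(f-u_s,f-u_s)\leq\cE_s(f,f).
\]
As $\Phi(0)=0$, we obtain
\begin{equation}\label{eq:energy}
\|f\|^2-\langle f,u_t\rangle\leq\Phi(t)\leq\int_0^t\cE_s(f,f)\dif s\leq\sum_{x\in\Lambda}\int_0^t\eta_s(x)\dif s .
\end{equation}
The last inequality holds because $f$ changes by at most $1$ along any edge, and does not change
along edges with no endpoint in $\Lambda$.

We now average over $\eta$. By stationarity $\E P^\eta_{0,t}(x,x+z)=\pr(X_t=z)$, and so
\[
\E\langle f,u_t\rangle\leq\sum_{z\in\Z^2}\pr(X_t=z)\sum_{x\in\Z^2}f(x)f(x+z)\leq\|f\|^2\,\pr(X_t\in B_{2r}),
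\]
since the inner sum is at most $\|f\|^2$ and is zero for $z\notin B_{2r}$. Taking expectations in
\eqref{eq:energy} therefore gives
\[
\|f\|^2\,\pr(X_t\notin B_{2r})\leq|\Lambda|\,t\,\|\eta\|_1 .
\]
Finally, $|\Lambda|\leq4r^2$, while $\|f\|^2\geq r^4/4$ because $f\geq r/2$ on $B_{r/2}$ and
$|B_{r/2}|\geq r^2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section $\eta$ is stationary, and $X$ and $Y$ are conditionally independent walks
started at $(0,0)$. For real $t\geq0$, let $L_t$ be the event that $X$ and $Y$ collide at time $t$
but at none of the times $t+1,t+2,\ldots$. Let $q=\pr^\eta(L_0)$, a function of the environment with
values in $[0,1]$.

\begin{lemma}\label{lem:last}
For every $t\geq0$,
\begin{equation}\label{eq:last}
\pr(L_t)=\E\Bigl[q\sum_{x\in\Z^2}P^\eta_{0,-t}(0,x)^2\Bigr].
\end{equation}
Moreover, if $\E q=0$ then the conclusion of Theorem~\ref{thm:main} holds.
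\end{lemma}

\begin{proof}
Let $q(x,t)$ be the probability, given $\eta$, that two independent walks started at $(x,t)$ collide
at none of the times $t+1,t+2,\ldots$, so that $q=q(0,0)$. Use the Markov property at time $t$, and
then translate $(x,t)$ to $(0,0)$ in each term:
\[
\pr(L_t)=\sum_{x\in\Z^2}\E\bigl[P^\eta_{0,t}(0,x)^2\,q(x,t)\bigr]
=\sum_{x\in\Z^2}\E\bigl[P^\eta_{-t,0}(-x,0)^2\,q\bigr].
\]
By \eqref{eq:sym}, this is \eqref{eq:last}.

Suppose that $\E q=0$, so that every $L_t$ is a null event. For $s\in[0,1)$, let $N_s$ be the number
of collisions at the times $s,s+1,s+2,\ldots$. If $0<N_s<\infty$ then some $L_{s+n}$ occurs, so for
each fixed $s$ we have $N_s\in\{0,\infty\}$ almost surely. On the other hand $N_s\geq1$ whenever
$s<T$, where $T>0$ is the first positive time at which either walk jumps. Thus, almost surely,
$N_0=\infty$ and, by Fubini's theorem, $N_s=\infty$ for almost every $s<T\wedge1$. The set of
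non-negative collision times then has Lebesgue measure $\int_0^1N_s\dif s=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
By Lemma~\ref{lem:last} it is enough to show that $\alpha:=\E q$ is zero. Suppose that $\alpha>0$,
and use \eqref{eq:tight} to choose $K\geq1$ such that $\pr(X_{-n}\notin B_{K\sqrt n})\leq\alpha/2$ for
all large integers $n$. For such $n$, writing $B=B_{K\sqrt n}$, we have
\[
\frac\alpha2\leq\alpha-\pr(X_{-n}\notin B)\leq\E\Bigl[q\sum_{x\in B}P^\eta_{0,-n}(0,x)\Bigr]
\leq\bigl(\alpha|B|\bigr)^{1/2}\,\pr(L_n)^{1/2}.
\]
The second inequality uses $q\leq1$, and the third is Cauchy--Schwarz in $(\eta,x)$ followed by
\eqref{eq:last}. Since $|B|\leq9K^2n$, we get $\pr(L_n)\geq\alpha/(36K^2n)$ for all large $n$, and
hence $\sum_n\pr(L_n)=\infty$. This is absurd, because the events $L_0,L_1,L_2,\ldots$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
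We check \eqref{eq:tight}. Under (A1$'$), let $K\geq2$ and $n\geq1$, and take
$r=\lfloor K\sqrt n/2\rfloor\geq K\sqrt n/4$. By \eqref{eq:back} and Proposition~\ref{prop:diff},
\[
\pr\bigl(X_{-n}\notin B_{K\sqrt n}\bigr)\leq\pr(X_n\notin B_{2r})\leq256\,\|\eta\|_1/K^2 .
\]
Under (A2), $X_{-n}/\sqrt n$ converges in distribution under $\pr$ to an $\R^2$-valued random
variable, which gives \eqref{eq:tight}. This is immediate in the annealed case. In the quenched case
it follows by bounded convergence, even if the limiting covariance depends on $\eta$.
\end{proof}

The proof is now complete. We end with two remarks about the hypotheses.

\begin{remark}
The quenched criterion \cite[Theorem 1.2]{HH} can also be read off from Lemma~\ref{lem:last}, by
essentially its original argument. Its hypothesis implies that for almost every $\eta$ there is
$K\geq1$ for which $\delta_n=\min_{0\leq m\leq n}\pr^\eta(X_{-m}\in B_{K\sqrt n})$ does not tend to
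zero. Put $h_m=\sum_xP^\eta_{0,-m}(0,x)^2$. Cauchy--Schwarz gives
$\sum_{n/2<m\leq n}h_m\geq\delta_n^2/(18K^2)$, so $\sum_mh_m=\infty$ almost surely. But
$\E[q\sum_mh_m]=\sum_m\pr(L_m)\leq1$ by \eqref{eq:last}, and therefore $\E q=0$.
\end{remark}

\begin{remark}\label{rem:sharp}
The first moment in (A1$'$) cannot be replaced by a moment of order $p<1$. We use a spatially
constant environment, as Biskup \cite[Theorem 2.2]{Biskup} does to show that tightness can fail. Fix
$0<p<\beta<1$, let $(\xi_k)_{k\in\Z}$ be independent positive stable variables with
$\E e^{-\lambda\xi_k}=e^{-\lambda^\beta}$, and let $U$ be an independent uniform variable on $[0,1]$.
The environment $\eta_t(e)=\xi_{\lfloor t+U\rfloor}$ is stationary and has a finite $p$th moment.
Given $\eta$, the difference $X_t-Y_t$ is a constant-rate simple random walk evaluated at time
$A_t=\int_0^t\xi_{\lfloor s+U\rfloor}\dif s$, so $\pr^\eta(X_t=Y_t)\leq C/A_t$. For $t\geq n+1$ we
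have $A_t\geq\xi_1+\dots+\xi_n$, which has the law of $n^{1/\beta}\xi_1$, and
$\E[1/\xi_1]=\int_0^\infty e^{-\lambda^\beta}\dif\lambda<\infty$. Hence
$\pr(X_t=Y_t)=O(t^{-1/\beta})$. The number of integer collision times and the measure of the set of
collision times in $[0,\infty)$ thus both have finite mean.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ball}
K.~Ball.
\newblock Markov chains, Riesz transforms and Lipschitz maps.
\newblock {\em Geom. Funct. Anal.}, 2(2):137--172, 1992.

\bibitem{BPS}
M.~T. Barlow, Y.~Peres, and P.~Sousi.
\newblock Collisions of random walks.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 48(4):922--946, 2012.

\bibitem{Biskup}
M.~Biskup.
\newblock An invariance principle for one-dimensional random walks among dynamical random
conductances.
\newblock arXiv:1809.05401.

\bibitem{CC}
X.~Chen and D.~Chen.
\newblock Two random walks on the open cluster of $\mathbb{Z}^2$ meet infinitely often.
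\newblock {\em Sci. China Math.}, 53(8):1971--1978, 2010.

\bibitem{DKS}
J.-D. Deuschel, T.~Kumagai, and M.~Slowik.
\newblock Gradient estimates of the heat kernel for random walks among time-dependent random
conductances.
\newblock arXiv:2309.09675.

\bibitem{Gao}
J.~Gao.
\newblock Quantum union bounds for sequential projective measurements.
\newblock arXiv:1410.5688.

\bibitem{HH}
N.~Halberstam and T.~Hutchcroft.
\newblock Collisions of random walks in dynamic random environments.
\newblock {\em Electron. J. Probab.}, 27, paper no.~8, 18 pp., 2022.
\newblock Theorem numbers refer to arXiv:2009.13951.

\bibitem{HP}
T.~Hutchcroft and Y.~Peres.
\newblock Collisions of random walks in reversible random graphs.
\newblock {\em Electron. Commun. Probab.}, 20, 6 pp., 2015.

\bibitem{KP}
M.~Krishnapur and Y.~Peres.
\newblock Recurrent graphs where two independent random walks collide finitely often.
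\newblock {\em Electron. Commun. Probab.}, 9:72--81, 2004.

\bibitem{PSS}
Y.~Peres, A.~Stauffer, and J.~E. Steif.
\newblock Random walks on dynamical percolation: mixing times, mean squared displacement and hitting
times.
\newblock {\em Probab. Theory Related Fields}, 162:487--530, 2015.

\bibitem{Sen}
P.~Sen.
\newblock Achieving the Han--Kobayashi inner bound for the quantum interference channel by sequential
decoding.
\newblock arXiv:1109.0802.

\end{thebibliography}
}

\end{document}
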